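\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cont}{\operatorname{cont}}
\newcommand{\sgn}{\operatorname{sgn}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{propn}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\begin{document}
\title{The limiting blocks of the Brauer algebra by elementary means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
King showed that in odd characteristic the limiting blocks of the Brauer algebra are the orbits of an affine Weyl group of type $D$. We give a short proof from cellularity and textbook facts about the symmetric group, making no use of the Brauer algebra in characteristic zero. Stated in terms of residues, the result also holds in characteristic $2$.
\end{abstract}

\section{Introduction}

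The Brauer algebra $B_n(\delta)$ \cite{brauer} does for the orthogonal and symplectic groups what the symmetric group does for the general linear group. Over any field it is cellular \cite{gl}, with a cell module $\Delta_n(\lambda)$ for each partition $\lambda$ of $n,n-2,\dots$. Partitions which lie in the same block for $n$ do so again for $n+2$, so the blocks have a limit.

Building on work of Doran, Wales and Hanlon \cite{dwh}, Cox, De Visscher and Martin found the blocks in characteristic zero \cite{blocks} and identified them with orbits of a Weyl group of type $D$ \cite{geom}. In characteristic $p>2$ they proved that each block lies inside an orbit of the affine Weyl group $W_p$, and that for fixed $n$ an orbit can contain several blocks.

King \cite[Theorem 4.8]{king} proved that in the limit each orbit is a single block. His proof takes both the characteristic zero classification and the characteristic $p$ inclusion as input. It reduces modulo $p$ the blocks for all integer lifts of $\delta$, turns the resulting links and those given by Nakayama's conjecture into moves on an abacus, and then brings each abacus to a normal form by an algorithm.

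In this paper we prove both directions of King's theorem directly (Theorem \ref{thm:main}), with neither of these inputs and with no abacus. The argument has three parts. First, adding two boxes in different columns whose residues sum to $1-\delta$ does not change the limiting block. Second, every block of the symmetric group with given core and large enough weight contains a staircase to which any such pair of residues can be added. Third, a determinant-like vector in a cell module links any partition to blocks of this kind. The proof allows $\delta=0$ and, in its residue form, $p=2$; both are excluded in \cite{king}.

Several ingredients are known, and are reproved here because their proofs are short. Lemma \ref{lem:scalar}, the restriction rule \eqref{eq:res} and Lemma \ref{lem:two} go back to \cite{dwh} in characteristic zero; the element in Lemma \ref{lem:scalar} is, up to a constant, the sum of Nazarov's Jucys--Murphy elements \cite{nazarov}. Proposition \ref{prop:nec} is a form of \cite[Theorem 6.4]{geom}, which rests on the same ideas. Lemma \ref{lem:orbits} recasts the description of orbits in \cite{geom} in terms of the weights used by Rui and Song \cite{rs}. The idea of combining Nakayama's conjecture with a detour through larger partitions is King's, and two-box links have also been used for the periplectic Brauer algebra \cite{coulembier,bcd}. The vector in Lemma \ref{lem:large} is the determinant from the second fundamental theorem for the orthogonal group \cite{weyl}. The simplification comes from Lemmas \ref{lem:stair} and \ref{lem:large}, which appear to be new.

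Section 2 fixes notation and states the results that we quote. Section 3 describes the orbits of $W_p$ by residues, and Section 4 determines the limiting blocks.

\section{Preliminaries}

Throughout, $k$ is a field of characteristic $p>0$ and $\delta\in\Fp\subseteq k$.

\subsection*{The symmetric group}

The box in row $x$ and column $y$ of a partition has \emph{residue} $y-x\in\Fp$. Let $Q$ be the free abelian group with basis $\{\alpha_i:i\in\Fp\}$. The \emph{content} $\cont(\lambda)\in Q$ of a partition $\lambda$ is the sum of the $\alpha_i$ as $i$ runs over the residues of its boxes, and $c(\lambda)\in\Fp$ is the sum of these residues. We write $\lambda^T$ for the transpose of $\lambda$, $S^\lambda$ for the Specht module over $k$, and $s_{ab}$ for a transposition.

\begin{thm}\label{thm:sym}
Let $\lambda\vdash r$.
\begin{enumerate}
\item[(a)] The element $\sum_{a<b}s_{ab}$ acts on $S^\lambda$ as the scalar $c(\lambda)$.
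\item[(b)] (Pieri's rule.) The module induced to $S_{r+l}$ from $S^\lambda\boxtimes\mathrm{triv}$ (resp.\ $S^\lambda\boxtimes\sgn$) on $S_r\times S_l$ has the composition factors of $\bigoplus S^\mu$, where $\mu$ is obtained from $\lambda$ by adding $l$ boxes, no two in the same column (resp.\ row). The restriction of $S^\lambda$ to $S_{r-1}$ has the composition factors of $\bigoplus S^\mu$, where $\mu$ is obtained by removing a box.
\item[(c)] (Nakayama's conjecture.) Each Specht module lies in a single block, and $S^\lambda$ and $S^\mu$ lie in the same block if and only if $\cont(\lambda)=\cont(\mu)$.
\end{enumerate}
\end{thm}

See \cite[I.7, Example 7]{macdonald} for (a), \cite[Sections 2.4 and 2.8]{jk} for (b), and \cite[2.7.41 and 6.1.21]{jk} for (c). The first two pass from $\mathbb{Q}$ to $k$ because Specht modules are defined over $\mathbb{Z}$.

\subsection*{The Brauer algebra}

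An \emph{$(n,r)$-diagram} is a perfect matching of $n$ upper and $r$ lower nodes. An edge within one row is an \emph{arc}. The product $dd'$ is formed by stacking $d$ on $d'$ and replacing each closed loop by a factor $\delta$. The $(n,n)$-diagrams form a basis of $B_n=B_n(\delta)$. Let $e_{ab}$ be the diagram with an upper and a lower arc $\{a,b\}$ and all other edges vertical. Then $B_n$ is generated by $S_n$ and the $e_{ab}$, and its quotient by the ideal generated by the $e_{ab}$ is $kS_n$.

Let $V_{n,r}$ be the span of the $(n,r)$-diagrams modulo those with a lower arc. For a $kS_r$-module $M$ put
\[\Delta_n(M)=V_{n,r}\otimes_{kS_r}M.\]
As a vector space this is a direct sum of copies of $M$, one for each choice of $(n-r)/2$ upper arcs, so it is exact in $M$. Stacking an $(n',n)$-diagram on top gives a linear map $\Delta_n(M)\to\Delta_{n'}(M)$. The \emph{cell modules} of $B_n$ are the $\Delta_n(\lambda)=\Delta_n(S^\lambda)$ for $\lambda\vdash n,n-2,\dots$. If $\lambda\vdash n$ then $\Delta_n(\lambda)$ is $S^\lambda$ with every $e_{ab}$ acting as zero. Cellularity enters only through the following statement.

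\begin{thm}[{\cite[(3.9) and Section 4]{gl}}]\label{thm:cell}
Each cell module of $B_n$ lies in a single block. Two of them lie in the same block if and only if they are joined by a chain of cell modules in which neighbours share a composition factor.
\end{thm}

We say that $\lambda$ and $\mu$ are \emph{linked}, and write $\lambda\sim\mu$, if $\Delta_n(\lambda)$ and $\Delta_n(\mu)$ lie in the same block for some $n$. They then do so for all larger $n$ of the same parity. Indeed, for $n\geq1$ a zigzag gives an $(n+2,n)$-diagram $u$ and an $(n,n+2)$-diagram $u'$ with $u'u=1$. Then $e=uu'$ is an idempotent with $eB_{n+2}e\cong B_n$ and $e\Delta_{n+2}(\lambda)\cong\Delta_n(\lambda)$. The exact functor $M\mapsto eM$ induces a bijection from the simple modules that it does not kill to the simple $B_n$-modules \cite[Section 6.2]{green}, so a shared composition factor for $n$ gives one for $n+2$. Hence $\sim$ is an equivalence relation, and its classes are the \emph{limiting blocks}.

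Since $kS_n$ is a quotient of $B_n$, each block of $kS_n$ lies within a block of $B_n$. By Theorem \ref{thm:sym}(c), partitions with the same content are therefore linked.

Call $w\in\Delta_n(\lambda)$ \emph{traceless} if $e_{ab}w=0$ for all $a<b$. As $S_n$ permutes the $e_{ab}$ by conjugation, $kS_nw$ is then a $B_n$-submodule on which every $e_{ab}$ acts as zero. Thus, for $\mu\vdash n$,
\begin{equation}\label{eq:link}
\text{if $w$ is traceless and $kS_nw$ has a composition factor in the block of $S^\mu$, then $\lambda\sim\mu$.}
\end{equation}

\section{Residue notation}

For $i\in\Fp$ put $i^*=1-\delta-i$, and let $P\subseteq Q$ be the subgroup generated by the elements $\alpha_i+\alpha_{i^*}$. Put $\theta=\sum_i\alpha_i$. This is the content of any $p$ consecutive boxes in a row or column, and $2\theta=\sum_i(\alpha_i+\alpha_{i^*})$ lies in $P$.

For the rest of this section let $p>2$, and lift $\delta$ to an integer. The roots of type $D$ are the vectors $\pm\varepsilon_a\pm\varepsilon_b$ with $1\leq a<b$. The group $W_p$ acts on real sequences and is generated by the reflections
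\[s_{\eta,h}(x)=x-((x,\eta)-h)\eta\qquad(\eta\text{ a root},\ h\in p\mathbb{Z}).\]
Its shifted action is $w\cdot_\delta\lambda=w(\lambda+\rho)-\rho$, where $\rho_j=1-j-\frac{\delta}{2}$.

\begin{lemma}\label{lem:orbits}
For partitions $\lambda$ and $\mu$ we have $\mu\in W_p\cdot_\delta\lambda$ if and only if $\cont(\lambda^T)-\cont(\mu^T)\in P$.
\end{lemma}

\begin{proof}
Put $x=\lambda+\rho$ and $y=\mu+\rho$. Their coordinates lie in $\frac{\delta}{2}+\mathbb{Z}$ and can be reduced modulo $p$. For $z\in\Fp$ let $[z]$ denote the set $\{z,-z\}$, viewed as a basis element of the free abelian group on such sets. We show that both conditions are equivalent to
\begin{equation}\label{eq:orbit}
\sum_j([x_j]-[y_j])=0\qquad\text{and}\qquad|\lambda|\equiv|\mu|\pmod 2.
\end{equation}

A generator of $W_p$ replaces two coordinates $(x_a,x_b)$ by $(x_b+h,x_a-h)$ or $(h-x_b,h-x_a)$ with $h\in p\mathbb{Z}$. This preserves $[x_a]+[x_b]$ and changes $x_a+x_b$ by an even integer, so \eqref{eq:orbit} holds within an orbit. Conversely, assume \eqref{eq:orbit}. Take $L$ so large that $x_j=y_j$ for $j>L$ and $x_l\equiv0\pmod p$ for some $l\leq L$. There is a signed permutation $w$ of the first $L$ coordinates with $wx\equiv y\pmod p$. Changing the sign of $x_l$ if necessary, we may assume that $w$ makes an even number of sign changes, so that $w\in W_p$. Now $y-wx$ is an integer vector which is divisible by $p$ and has even sum, so it is $p$ times a sum of roots. As $s_{\eta,p}s_{\eta,0}$ is translation by $p\eta$, we get $y\in W_px$.

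Next define a homomorphism $\phi$ on $Q$ by $\phi(\alpha_i)=[i-1+\frac{\delta}{2}]-[i+\frac{\delta}{2}]$. Column $j$ of $\lambda^T$ has residues $j-1,\dots,j-\lambda_j$, so by telescoping $\phi(\cont(\lambda^T))=\sum_j([x_j]-[\rho_j])$. Thus \eqref{eq:orbit} says that $\cont(\lambda^T)-\cont(\mu^T)$ is killed by $\phi$ and has even coefficient sum. The generators of $P$ have both properties. Conversely, any element of $Q$ is congruent modulo $P$ to one of the form
\[\epsilon\,\alpha_{(1-\delta)/2}+\sum_{z=1}^{(p-1)/2}n_z\,\alpha_{z-\delta/2},\qquad\epsilon\in\{0,1\},\]
whose image under $\phi$ is $\sum n_z([z-1]-[z])$. If this image vanishes then every $n_z$ is zero, and an even coefficient sum then forces $\epsilon=0$.
\end{proof}

\section{The limiting blocks of the Brauer algebra}

In this section $p$ is any prime. We begin with a calculation that serves for both directions of the theorem.

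\begin{lemma}\label{lem:scalar}
Let $\lambda\vdash n-2t$. Then $\sum_{a<b}(s_{ab}-e_{ab})$ acts on $\Delta_n(\lambda)$ as the scalar $z_n(\lambda)=c(\lambda)+t(1-\delta)$.
\end{lemma}

\begin{proof}
Apply the sum to $d\otimes\xi$, where $d$ is a diagram with no lower arc and $\xi\in S^\lambda$. Call an upper node of $d$ free if it is not on an arc. If $a$ and $b$ are free then $e_{ab}$ gives zero, while $s_{ab}$ applies the corresponding transposition to $\xi$. By Theorem \ref{thm:sym}(a) these pairs together contribute $c(\lambda)$. Each of the $t$ arcs $\{a,b\}$ contributes $1-\delta$. The remaining pairs can be grouped into couples $\{a,b\},\{a,b'\}$, where $\{b,b'\}$ is an arc not containing $a$. Here $s_{ab}d=e_{ab'}d$ and $s_{ab'}d=e_{ab}d$, so each couple contributes zero.
\end{proof}

\begin{propn}\label{prop:nec}
If $\lambda\sim\mu$ then $\cont(\lambda)-\cont(\mu)\in P$.
\end{propn}

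\begin{proof}
By Theorem \ref{thm:cell} we may assume that $\Delta_n(\lambda)$ and $\Delta_n(\mu)$ share a composition factor. We use induction on $n$, the case $n=0$ being trivial. There is an exact sequence of $B_{n-1}$-modules
\begin{equation}\label{eq:res}
0\longrightarrow\Delta_{n-1}(\operatorname{res}S^\lambda)\longrightarrow\Delta_n(\lambda)\longrightarrow\Delta_{n-1}(\operatorname{ind}S^\lambda)\longrightarrow0,
\end{equation}
where res and ind are taken between consecutive symmetric groups. The submodule is spanned by the diagrams in which the upper node $n$ is free, and the quotient is identified by moving that node to the lower row. By Theorem \ref{thm:sym}(b), there are therefore partitions $\lambda'$ and $\mu'$, differing by one box from $\lambda$ and $\mu$ respectively, such that $\Delta_{n-1}(\lambda')$ and $\Delta_{n-1}(\mu')$ share a composition factor.

Put $i=z_n(\lambda)-z_{n-1}(\lambda')$. If $\lambda'$ is $\lambda$ with a box removed, that box has residue $i$. If it is $\lambda$ with a box added, that box has residue $i^*$. In either case $\cont(\lambda)\equiv\cont(\lambda')+\alpha_i$ modulo $P$. Lemma \ref{lem:scalar} gives $z_n(\lambda)=z_n(\mu)$ and $z_{n-1}(\lambda')=z_{n-1}(\mu')$, so likewise $\cont(\mu)\equiv\cont(\mu')+\alpha_i$ with the same $i$. By induction $\cont(\lambda')\equiv\cont(\mu')$, and the result follows.
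\end{proof}

For the converse we need to produce links.

\begin{lemma}\label{lem:two}
If $\mu$ is obtained from $\lambda$ by adding two boxes in different columns, of residues $i$ and $i^*$, then $\lambda\sim\mu$.
\end{lemma}

\begin{proof}
Let $n=|\mu|$. Then $\Delta_n(\lambda)=\bigoplus_{a<b}U_{ab}$, where $U_{ab}$ is the copy of $S^\lambda$ belonging to the arc $\{a,b\}$. As an $S_n$-module this is induced from $S^\lambda\boxtimes\mathrm{triv}$ on $S_{n-2}\times S_2$. By Pieri's rule its component in the block of $S^\mu$ is non-zero. Choose $w\neq0$ in a simple $kS_n$-submodule of this component. That submodule is a composition factor of a Specht module with the content of $\mu$, so
\[\sum_{a<b}s_{ab}w=c(\mu)w=(c(\lambda)+1-\delta)w.\]
Lemma \ref{lem:scalar} now gives $\sum_{a<b}e_{ab}w=0$. Since $e_{ab}w\in U_{ab}$, every term is zero. So $w$ is traceless and \eqref{eq:link} applies.
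\end{proof}

For $\beta,\gamma\in Q$ write $\beta\sim\gamma$ if $\beta$ and $\gamma$ are the contents of two linked partitions. This relation is symmetric, and it is transitive because partitions with the same content are linked.

\begin{lemma}\label{lem:stair}
If $\beta-\gamma\in P$ then $\beta+N\theta\sim\gamma+N\theta$ for all sufficiently large $N$.
\end{lemma}

\begin{proof}
By symmetry and transitivity it is enough to treat $\gamma=\beta+\alpha_i+\alpha_{i^*}$. Adding a multiple of $\theta$ to both, we may assume that $\beta$ has non-negative coefficients. Choose a finite set $J$ of positive integers with $\sum_{l\in J}\alpha_{1-l}=\beta$, and distinct positive integers $j,j'\notin J$ with $1-j=i$ and $1-j'=i^*$ in $\Fp$.

Fix $L\geq\max(J\cup\{j,j'\})$. For all large $N$ we can lengthen the first row of the staircase $(Lp,\dots,2p,p)$ by a multiple of $p$ to obtain a partition of content $N\theta$. Its $L$ parts are distinct and divisible by $p$. So we may append one box to each row in any subset of $\{1,\dots,L\}$, these boxes lie in different columns, and the box appended to row $l$ has residue $1-l$. The subsets $J$ and $J\cup\{j,j'\}$ give partitions of contents $\beta+N\theta$ and $\gamma+N\theta$, and these are linked by Lemma \ref{lem:two}.
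\end{proof}

It remains to get from a given partition into the range where Lemma \ref{lem:stair} applies.

\begin{lemma}\label{lem:large}
Every partition $\lambda\vdash r$ is linked to arbitrarily large partitions with at most $r+2$ columns.
\end{lemma}

\begin{proof}
Take any $m>r$ with $m=\delta+1$ in $\Fp$, and put $n=r+2m$. Name the upper nodes $1,\dots,r$, $a_1,\dots,a_m$, $b_1,\dots,b_m$. For $\sigma\in S_m$ let $d_\sigma$ be the $(n,r)$-diagram with vertical edges at $1,\dots,r$ and arcs $\{a_l,b_{\sigma(l)}\}$. Fix $0\neq\xi\in S^\lambda$ and set
\[v=\sum_{\sigma\in S_m}\sgn(\sigma)\,d_\sigma\otimes\xi\in\Delta_n(\lambda).\]
Then $v\neq0$, and a permutation of the $a_l$, or of the $b_l$, multiplies $v$ by its sign. For a set $X$ of disjoint pairs of nodes, let $\cap_X$ be the $(n-2|X|,n)$-diagram with lower arcs $X$ and the other nodes joined in order. We say that $\cap_X$ caps the pairs in $X$.

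Capping any two of the last $2m$ nodes kills $v$. For $\{a_l,a_{l'}\}$, the terms $\sigma$ and $\sigma\circ(l\ l')$ cancel, and the case of $\{b_l,b_{l'}\}$ is symmetric. For $\{a_l,b_{l'}\}$ we may assume that $l=l'=m$. Each $\sigma$ is uniquely of the form $\tau$ or $\tau\circ(j\ m)$ with $\tau\in S_{m-1}$ and $j<m$. After capping, the $m$ terms belonging to a given $\tau$ all give the same diagram, the first with a closed loop. Its total coefficient is $\sgn(\tau)(\delta-(m-1))=0$.

Now choose $X$ maximal, possibly empty, such that $w=\cap_Xv\neq0$, and put $n'=n-2|X|$. Each $e_{ab}\in B_{n'}$ factors through one further cap, so $w\in\Delta_{n'}(\lambda)$ is traceless. By the previous paragraph every pair in $X$ meets $\{1,\dots,r\}$. Hence $|X|\leq r$ and $n'\geq2m-r$.

Permutations of the uncapped $a_l$, and of the uncapped $b_l$, still act on $w$ by their signs, and at most $r$ other nodes remain. So $kS_{n'}w$ is a non-zero quotient of the module induced from the sign representation of a Young subgroup with at most $r+2$ factors. In Pieri's rule each such factor adds at most one column. Therefore $kS_{n'}w$ shares a composition factor with some $S^\nu$, where $\nu\vdash n'$ has at most $r+2$ columns. By \eqref{eq:link} we have $\lambda\sim\nu$, and $n'$ tends to infinity with $m$.
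\end{proof}

The main theorem now follows.

\begin{thm}\label{thm:main}
Let $k$ have characteristic $p>0$, let $\delta\in\Fp$, and let $\lambda$ and $\mu$ be partitions.
\begin{enumerate}
\item[(a)] We have $\lambda\sim\mu$ if and only if $\cont(\lambda)-\cont(\mu)\in P$.
\item[(b)] If $p>2$, then $\mu\in W_p\cdot_\delta\lambda$ if and only if $\Delta_n(\lambda^T)$ and $\Delta_n(\mu^T)$ lie in the same block of $B_n(\delta)$ for some $n$, and hence for all larger $n$ of the same parity.
\end{enumerate}
\end{thm}

\begin{proof}
Part (b) follows from (a) and Lemma \ref{lem:orbits}, and one direction of (a) is Proposition \ref{prop:nec}. So suppose that $\cont(\lambda)-\cont(\mu)\in P$.

Modulo $2\theta$, the content of a partition depends only on its column lengths modulo $2p$. The contents of the partitions given by Lemma \ref{lem:large} therefore fall into finitely many classes modulo $2\theta$. Hence there is $\beta\in Q$ such that
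\[\cont(\lambda)\sim\beta+2N\theta\]
for arbitrarily large $N$. Since $2\theta\in P$, Lemma \ref{lem:stair} gives $\beta+2N\theta\sim\beta+2(N+1)\theta$ for all large $N$, so the displayed relation holds for all large $N$. In the same way there is $\gamma\in Q$ with $\cont(\mu)\sim\gamma+2N\theta$ for all large $N$.

By Proposition \ref{prop:nec} we have $\beta\equiv\cont(\lambda)\equiv\cont(\mu)\equiv\gamma$ modulo $P$. A second use of Lemma \ref{lem:stair} gives, for large $N$,
\[\cont(\lambda)\sim\beta+2N\theta\sim\gamma+2N\theta\sim\cont(\mu),\]
and so $\lambda\sim\mu$.
\end{proof}

\begin{rem*}
Nothing is lost by assuming that $\delta\in\Fp$. For $\delta\in k\setminus\Fp$, the proof of Proposition \ref{prop:nec} applies with the $\alpha_i$ indexed by $k$. As $i^*\notin\Fp$ whenever $i\in\Fp$, it shows that linked partitions have equal content. The limiting blocks are then those of the symmetric groups.
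\end{rem*}

\end{document}
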